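\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\ev}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Br}{Br}

\title[Summands of Foulkes modules and their twists]
{Vertices and summands of Foulkes modules and their twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the permutation module $H^{(a^n)}$ of $S_{an}$ on set partitions with
$n$ sets of size $a$, over a field of odd characteristic $p$. For $2\le a<p$ we
determine exactly which groups are vertices of its indecomposable summands,
answering a question of Giannelli and Wildon. We also decompose every twisted
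Foulkes module $H^{(2^m;k)}$ into indecomposable summands, proving a conjecture
of Hemmer and Turek. We find the vertex of each summand and give a sharp
numerical condition for a given vertex to occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of odd characteristic $p$. The group $S_{an}$ permutes the
ways of dividing $\{1,\ldots,an\}$ into $n$ unordered sets of size $a$, with
stabilizer $S_a\wr S_n$. The resulting permutation $FS_{an}$-module is the
\emph{Foulkes module} $H^{(a^n)}$. The \emph{twisted Foulkes module} is
\[ H^{(2^m;k)}=\bigl(H^{(2^m)}\boxtimes\sgn_{S_k}\bigr)
   \big\uparrow_{S_{2m}\times S_k}^{S_{2m+k}}. \]
In \cite{GW2}, Giannelli and Wildon found the vertices of the summands of
$H^{(2^n)}$ and described the summands in blocks of weight at most two. Hemmer
and Turek \cite[Theorem~1.6]{HT} have since shown that every non-zero block
component of $H^{(2^n)}$ is indecomposable. Here we extend the result on
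vertices to all $a<p$, and both results to all twisted Foulkes modules.

Let $P_t$ be a Sylow $p$-subgroup of $S_a\wr S_{tp}$. Giannelli
\cite[Theorem~1.1]{Gia} proved that if $a<p$ then every indecomposable summand
of $H^{(a^n)}$ has some $P_t$ as a vertex. For $a=2$ all these vertices occur,
by \cite[Theorem~1.1]{GW2}, and Remark~5.2 of that paper asks whether this is so
for larger $a$. Our first theorem shows that it is.

\begin{theorem}\label{thm:a}
Let $2\le a<p$ and let $n\in\N$. The group $P_t$ is a vertex of an
indecomposable summand of $H^{(a^n)}$ for every integer $t$ with
$0\le t\le n/p$.
\end{theorem}

The range of $a$ cannot be enlarged: the trivial modules $H^{(1^p)}$ and
$H^{(a^1)}$, for $a\ge p$, are not projective. The proof does not require the
ordinary character of $H^{(a^n)}$, which is unknown in general.

The remaining theorems need some notation. Let $\Par(m,k)$ be the set of
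partitions of $2m+k$ with exactly $k$ odd parts. For $\lambda\in\Par(m,k)$, let
$\lambda^\ev$ be obtained by subtracting $1$ from each odd part. Given $p$-cores
$\beta$ and $\gamma$, let $\Par_{\beta,\gamma}(m,k)$ consist of those
$\lambda\in\Par(m,k)$ such that $\lambda^\ev$ has $p$-core $\beta$ and $\lambda$
has $p$-core $\gamma$. In any symmetric group we write $b_\gamma$ for the block
idempotent with $p$-core $\gamma$, or for $0$ if there is no such block.
Following \cite{HT}, we project onto blocks twice and set
\[ U^{m,k}_{\beta,\gamma}=\Bigl(\bigl(H^{(2^m)}b_\beta\boxtimes\sgn_{S_k}\bigr)
   \big\uparrow^{S_{2m+k}}\Bigr)b_\gamma. \]
The ordinary character of $H^{(2^m)}$ is $\sum_{\mu\vdash m}\chi^{2\mu}$. So, by
Pieri's rule, the character of $U^{m,k}_{\beta,\gamma}$ is the sum of the
$\chi^\lambda$ for $\lambda\in\Par_{\beta,\gamma}(m,k)$. Hemmer and Turek
conjectured that pairs of blocks index the indecomposable summands of
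$H^{(2^m;k)}$; see \cite[\S1.1 and Conjecture~7.11]{HT}. We prove this.

\begin{theorem}\label{thm:summands}
Let $m,k\in\N_0$. Then $H^{(2^m;k)}=\bigoplus U^{m,k}_{\beta,\gamma}$, where the
sum is over the pairs $(\beta,\gamma)$ such that $\Par_{\beta,\gamma}(m,k)$ is
non-empty. These summands are indecomposable and pairwise non-isomorphic.
\end{theorem}

The \emph{odd sequence} $\theta(\lambda)=(\theta_0,\ldots,\theta_{p-1})$ has as
its entry $\theta_r$ the number of odd parts $\lambda_i$ with
$\lambda_i-i\equiv r$ mod $p$. A partition is \emph{balanced} if none of its
hooks has both odd arm length and length divisible by $p$. By a result of Turek
\cite{Tur}, reproved in \S3, there is a unique balanced partition
$\lambda^\star$ with the same $p$-core and odd sequence as $\lambda$. Let
$Q_{t,s}$ be a Sylow $p$-subgroup of $(S_2\wr S_{tp})\times S_{sp}$. By
\cite[Theorem~1.2]{GW1}, each indecomposable summand of $H^{(2^m;k)}$ has one of
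these groups as a vertex. Our third theorem identifies it. As usual, $P^\mu$ is
the projective cover of the simple module $D^\mu$.

\begin{theorem}\label{thm:vertex}
Let $\lambda\in\Par_{\beta,\gamma}(m,k)$. Then $U^{m,k}_{\beta,\gamma}$ has
vertex $Q_{t,s}$, where
\[ t=\frac{|\lambda|-|\lambda^\star|}{2p},\qquad s=\min\theta(\lambda). \]
The indecomposable projective summands of $H^{(2^m;k)}$ are precisely the
$P^\mu$ with $\mu\in\Par(m,k)$ balanced and $p$-regular.
\end{theorem}

That these $P^\mu$ are summands was proved in \cite{HT}, where it is also shown
that there are no others when $k=0$. Our argument gives another proof, without
the Jantzen--Schaper formula.

For $k\in\N_0$ and an integer $i$ with $0\le i\le k/(p-1)$, put
$\bar k=k-i(p-1)$ and
\[ h_i(k)=(p-1)i(i-1)+i\bar k+\sum_{j\ge1}\max\bigl(0,\bar k-j(p-2)\bigr). \]
Let $h(k)=\min_i h_i(k)$.

\begin{theorem}\label{thm:occur}
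Let $m,k,t,s\in\N_0$. The module $H^{(2^m;k)}$ has an indecomposable summand
with vertex $Q_{t,s}$ if and only if $sp\le k$ and $m-tp\ge h(k-sp)$.
\end{theorem}

Since $h(0)=0$, the case $k=0$ is again \cite[Theorem~1.1]{GW2}. We do not treat
characteristic $2$ or the case $a\ge p$, and for $a\ge3$ we do not give a full
decomposition of $H^{(a^n)}$.

\subsection*{Outline}
In \S2 we collect what we need on projective summands and Brauer quotients. In
\S3 we characterize balanced partitions by a minimality property, and in \S4 we
construct families of them. Theorem~\ref{thm:summands} is proved in \S5 by
finding all endomorphisms of $H^{(2^m;k)}$, and Theorems~\ref{thm:vertex}
and~\ref{thm:occur} follow in \S6. In \S7 we prove Theorem~\ref{thm:a} by
lifting suitable projective summands from $H^{(2^n)}$ to $H^{(a^n)}$. Two
examples are given in \S8.

\section{Prerequisites}

We use right modules and the notation of \cite{Jam}. Let $c(\lambda)\in\Z^p$
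count the nodes of $\lambda$ of each $p$-residue. Two partitions have the same
$p$-core if and only if their vectors $c$ differ by a constant vector
\cite[2.7.41]{JK}. Since $c(\lambda)=c(\lambda^\ev)+\theta(\lambda)$, if
$\lambda$ and $\mu$ have the same $p$-core then
\begin{equation}\label{eq:cores}
\text{$\lambda^\ev$ and $\mu^\ev$ have the same $p$-core}
\iff \text{$\theta(\lambda)-\theta(\mu)$ is constant.}
\end{equation}

The next lemma is a form of a standard criterion; compare \cite{Rob}. For a
subgroup $K\le S_N$ let $K^+=\sum_{g\in K}g$. Let $\langle\,,\rangle$ be the
form on $M^\lambda$ for which the tabloids are orthonormal.

\begin{lemma}\label{lem:proj}
The following are equivalent for a partition $\lambda$ of $N$.
\begin{itemize}
\item[(i)] $\lambda$ is $p$-regular and $P^\lambda$ is a summand of
$F\!\uparrow_K^{S_N}$.
\item[(ii)] $\langle uK^+,v\rangle\ne0$ in $F$ for some $u,v\in S^\lambda$.
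\end{itemize}
\end{lemma}

\begin{proof}
Condition (ii) says that $D^\lambda=S^\lambda/(S^\lambda\cap S^{\lambda\perp})$
is non-zero and is not annihilated by $K^+$. Identify $F\!\uparrow_K^{S_N}$ with
the right ideal $I=K^+FS_N$. As $D^\lambda$ is absolutely simple, (ii) holds if
and only if some element of $I$ acts non-nilpotently on it, or equivalently some
idempotent $e\in I$ has $D^\lambda e\ne0$. In that case $eFS_N$ is a summand of
$I$ having $P^\lambda$ as a summand. Conversely, a copy of $P^\lambda$ in $I$ is
injective, and so has the form $eFS_N$ for such an idempotent.
\end{proof}

Let $V$ be a $p$-permutation $FG$-module and let $R$ be a $p$-subgroup of $G$.
We use the following facts on the Brauer quotient $V(R)$. For the first two see
\cite{Br1}, and for the third see \cite{Br2} or \cite[\S2]{GW1}.
\begin{itemize}
\item[(B1)] If $R$ permutes a basis of $V$, then the fixed basis vectors give a
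basis of $V(R)$. An element $z\in(FG)^R$ acts on $V(R)$ as $\Br_R(z)$.
\item[(B2)] $V$ is projective if and only if $V(R)=0$ for all $R\ne1$. It has an
indecomposable summand with vertex $R$ if and only if $V(R)$ has a non-zero
projective summand as a module for $N_G(R)/R$.
\item[(B3)] If $R\le S_N$ moves exactly $d$ points then
$N_{S_N}(R)=N_{S_d}(R)\times S_{N-d}$ and $\Br_R(b_\gamma)=1\otimes b_\gamma$.
\end{itemize}

By a \emph{matching} we mean a set of $m$ disjoint $2$-subsets, or \emph{edges},
of $\{1,\ldots,2m+k\}$. The other $k$ points are \emph{single}. The module
$H^{(2^m;k)}$ is a direct sum of lines indexed by the matchings. The stabilizer
of a matching acts on its line by the sign of its action on the single points.
Calculations like the following one appear in \cite{Gia,GW1,HT}.

\begin{lemma}\label{lem:Brauer}
Let $2\le a<p$ and let $R$ be a $p$-subgroup moving exactly $d$ points.
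\begin{itemize}
\item[(i)] $H^{(a^n)}(R)=0$ unless $d=atp$ for some $t\in\N_0$, and then
\[ (H^{(a^n)}b_\gamma)(R)\cong H^{(a^{tp})}(R)\boxtimes H^{(a^{n-tp})}b_\gamma.\]
\item[(ii)] Summing over $t,s\in\N_0$ with $(2t+s)p=d$, $tp\le m$ and $sp\le k$,
\[ U^{m,k}_{\beta,\gamma}(R)\cong\bigoplus H^{(2^{tp};sp)}(R)\boxtimes
   U^{m-tp,k-sp}_{\beta,\gamma}. \]
\item[(iii)] $H^{(a^{tp})}(P_t)$ and $H^{(2^{tp};sp)}(Q_{t,s})$ are non-zero
projective modules for the corresponding groups $N(P_t)/P_t$ and
$N(Q_{t,s})/Q_{t,s}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of points moved by $R$. An $R$-stable set of size less
than $p$ is fixed pointwise. So in an $R$-fixed set partition each set is
contained in $\Sigma$ or disjoint from it, and the number of sets contained in
$\Sigma$ is a multiple of $p$. Now (B1) and (B3) give (i).

Since $p$ is odd, $R$ permutes a suitable choice of generators of the lines of
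$H=H^{(2^m;k)}$. The same reasoning therefore gives
\[ H(R)\cong\bigoplus H^{(2^{tp};sp)}(R)\boxtimes H^{(2^{m-tp};k-sp)}, \]
with $b_\gamma$ acting as $1\otimes b_\gamma$. Write $H=\bigoplus_A H_A$, where
$H_A$ is the sum of the lines whose matchings cover the $2m$-set $A$. The
projection defined by $b_\beta$ acts on $H_A$ as $b_\beta\in FS_A$. Only
$R$-stable sets $A$ contribute to $H(R)$. By (B3), applied in $S_A$, this
projection acts on $H_A(R)$ as $b_\beta\in FS_{A\setminus\Sigma}$. This proves
(ii).

In (iii) the $p$-group concerned fixes some set partition or matching, and is a
Sylow $p$-subgroup of the stabilizer of each one that it fixes. The Brauer
quotient is thus a non-empty sum of modules induced from $p'$-subgroups.
\end{proof}

\section{Balanced partitions and the abacus}

Let $B$ be a multiple of $p$, at least the size of each partition being
compared, and represent $\lambda$ by $B$ beads in the positions
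$\lambda_i-i+B$. Read the positions $0,1,2,\ldots$ in turn, and walk from the
origin of $\Z^2$ by a step $\circ=(1,0)$ for each space and a step
$\bullet=(0,1)$ for each bead. We call this the \emph{path} of $\lambda$. The
bead step of a part $x$ starts at a point with first coordinate $x$. A hook
corresponds to a space step and a later bead step. If these start at $z$ and
$z'$, then
\[ z'-z=(\text{arm length}+1,\ \text{leg length}). \]

Let $\Lambda$ be a subgroup of $\Z^2$. The \emph{$\Lambda$-quota} of a path
records the number of bead steps starting in each coset of $\Lambda$. The path
is \emph{$\Lambda$-greedy} if no space step starts in the same coset as a later
bead step. A greedy path takes a bead step exactly when the quota of its current
coset is not yet exhausted. Hence it is the only greedy path with its quota, and
it is the first path with that quota in the lexicographic order with
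$\bullet<\circ$. Set
\[ \Gamma=\{(x,y)\in\Z^2: 2\mid x,\ p\mid x+y\}. \]
A partition is balanced if and only if its path is $\Gamma$-greedy. Two
partitions have the same $\Gamma$-quota if and only if they have the same
$p$-core and odd sequence.

The next lemma is a form of Fayers' generalized regularization
\cite[Theorem~2.3]{Fay}. The idea of viewing the path as an Eulerian trail is
that of \cite{LW}.

\begin{lemma}\label{lem:reg}
Let $\Lambda=\Z(A,L)$ with $A,L>0$. Every path has the same $\Lambda$-quota as
some $\Lambda$-greedy path, and the two partitions have the same size.
\end{lemma}

\begin{proof}
Project the given path to $\Z^2/\Lambda$ and regard its steps as the arcs of a
directed multigraph. All degrees are finite. In-degree equals out-degree, except
that the image of the origin has one extra outgoing arc. Start there and walk
along unused arcs, choosing a bead arc whenever one is available. By the degree
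condition the walk never stops. Outside a finite part the graph is just the
final ray of the given path, so only finitely many arcs remain unused. Lift the
walk to a path $W$ from the origin.

Suppose that some arc is unused. The unused arcs have equal in-degree and
out-degree at each vertex, so each lies on a directed cycle of unused arcs. The
first unused arc of the given path starts at a vertex visited by the walk. Lift
its cycle, repeated indefinitely, to a path $W'$ starting at a point of $W$.
Since $L>0$, the path $W'$ has infinitely many bead steps, while $W$ has
finitely many. So they have a last common point, at which $W'$ takes a bead step
and $W$ takes a space step. This contradicts the rule defining $W$.

Thus $W$ uses every arc, so it is greedy and has the required quota. For each of
the two paths, sum the starting points of the bead steps. The sums differ by an
element of $\Lambda$ and both have second coordinate $\binom B2$, so they are
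equal. Their first coordinates are the sizes of the partitions.
\end{proof}

\begin{proposition}[Turek \cite{Tur}]\label{prop:star}
Let $\lambda$ be a partition.
\begin{itemize}
\item[(i)] Among the partitions with the $p$-core and odd sequence of $\lambda$,
exactly one, $\lambda^\star$, is balanced. It has the least size, and is maximal
in the dominance order among those of that size.
\item[(ii)] If $\min\theta(\lambda)>0$ then $\lambda^\star$ has at least $p$
parts equal to $1$.
\end{itemize}
\end{proposition}

\begin{proof}
Among these partitions choose $\mu$ of least size and, subject to this, with
lexicographically first path. Suppose that $\mu$ is not balanced. Then its path
has a space step at some $z$ and a bead step at $z+(A,L)$, where
$(A,L)\in\Gamma$, $A>0$ and $L\ge0$. If $L=0$, deleting the $A$ space steps from
$z$ preserves the $\Gamma$-quota and reduces the size. If $L>0$, the path is not
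$\Z(A,L)$-greedy, so Lemma~\ref{lem:reg} gives an earlier path with the same
size and $\Gamma$-quota. Both cases contradict the choice of $\mu$.

Hence $\mu$ is balanced, and uniqueness follows from that of greedy paths. A
partition strictly dominating $\mu$ is smaller in the last part where they
differ, and so has an earlier path. This proves (i). In (ii), when the path
reaches the line $x=1$, each of the $p$ cosets with $x$ odd has a positive,
unused quota. Its next $p$ steps are therefore bead steps.
\end{proof}

\section{Families of balanced partitions}

Throughout this section $q=p-2$. Order the nodes of $\N^2$ by setting
$(i,j)<(i',j')$ if $i+qj<i'+qj'$, or if these numbers are equal and $j>j'$. This
order is invariant under translation. Its first $n$ nodes form the Young diagram
of a partition $\nu(n)$.

\begin{lemma}\label{lem:ladder}
If $m\ge h_0(k)$ then $\nu(m)+\nu(m+k)$ is a balanced $p$-regular partition in
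$\Par(m,k)$. In particular $2\nu(m)$ is balanced for every $m$.
\end{lemma}

\begin{proof}
For $k>0$ the node $(k,1)$ is in place $k+h_0(k)$ of the order, so $\nu(m+k)$
has at least $k$ rows. By translation invariance, the nodes at the ends of its
rows come after all its other nodes. Hence the $k$ nodes of $\nu(m+k)/\nu(m)$
are in distinct rows. It follows that $\lambda=\nu(m)+\nu(m+k)$ lies in
$\Par(m,k)$, and that its columns are alternately those of $\nu(m+k)$ and of
$\nu(m)$.

Let the node $(i,j)$ of $\lambda$ have arm length $2x+1$ and leg length $y$.
Columns $j,j+2,\ldots$ of $\lambda$ are columns $J,J+1,\ldots$ of one of these
two partitions, $\nu$ say. Then $\nu$ contains $(i+y,J)$ and $(i,J+x)$, but
neither $(i,J+x+1)$ nor $(i+y+1,J)$. Comparing these nodes gives
$qx-1\le y\le q(x+1)-1$. So the hook length $2x+y+2$ lies strictly between $px$
and $p(x+1)$. Finally, consecutive columns of $\nu$ differ in length by at most
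$q$, so no part of $\lambda$ occurs more than $q$ times.
\end{proof}

\begin{proposition}\label{prop:threshold}
The set $\Par(m,k)$ contains a balanced $p$-regular partition if and only if
$m\ge h(k)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be such a partition. Suppose that the part $j\ge2$ occurs $p-1$
times and $j-1$ occurs $d\le q$ times. Then column $j-1$ contains nodes with arm
length $1$ and leg lengths $d,\ldots,d+q$. One of these has hook length $p$, a
contradiction. So the parts occurring $p-1$ times are $1,\ldots,r$, for some
$r\ge0$. Let $i=\lceil r/2\rceil$. The parts less than $2i$ contribute
$(p-1)i(i-1)$ to $m=\sum_j\lfloor\lambda_j/2\rfloor$. The other $\bar k$ odd
parts are at least $2i+1$, and each value occurs at most $q$ times. Hence
$m\ge h_i(k)$.

Conversely, let $m\ge h(k)$. By Lemma~\ref{lem:ladder} we may assume that
$h_i(k)\le m<h_{i-1}(k)$ for some $i\ge1$. Write $k-i(p-1)=Jq+f$ with
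$0\le f<q$. Directly from the definition,
\[ h_{i-1}(k)-h_i(k)=J+1-(p-1)(i-1), \]
so $e=m-h_i(k)$ satisfies $0\le e\le J$. Consider the partition whose abacus,
read from the first space, is
\begin{align*}
&(\circ\,\bullet^{p-1})^{2i-1}\,(\circ\circ\bullet^{q})^{J}\,
 (\circ\circ\bullet^{f}) &&\text{if $e=0$,}\\
&(\circ\,\bullet^{p-1})^{2i-1}\,(\circ\circ\bullet^{q})^{J-e}\,
 (\circ\circ\bullet^{q-1})\,(\circ\circ\bullet^{q})^{e-1}\,
 (\circ\circ\bullet^{f+1}) &&\text{if $e>0$.}
\end{align*}
The first lies in $\Par(h_i(k),k)$, and the second is obtained from it by
increasing an odd part by $2e$. So in each case we have a $p$-regular partition
in $\Par(m,k)$.

Number the runners so that the first space is on runner $0$. The spaces shown
are on runners $0$, $1$ and $p-1$. No bead follows a space on runner $0$ or
runner $p-1$ and lies on that same runner. Each space shown on runner $1$ is
preceded by an even number of spaces, whereas each later bead is preceded by an
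odd number. The path is therefore $\Gamma$-greedy.
\end{proof}

For a node of a partition $\mu$ with arm length $x$ and leg length $y$, put
$\eta=2x+y+2$. These numbers are the lengths of the hooks of $2\mu$ with odd arm
length. Say that $\mu$ is \emph{good} if no $\eta$ is divisible by $p$, that is,
if $2\mu$ is balanced. Say that $\mu$ is \emph{saturated} if it is good, but
$\mu+(l)$ is not good for any $l\ge1$. The last $\mu_1-\mu_2$ nodes of the first
row have $\eta=2,4,\ldots,2(\mu_1-\mu_2)$. Hence a good partition has
$\mu_1-\mu_2\le p-1$, and it is saturated if equality holds.

\begin{proposition}\label{prop:saturated}
If $p\ge5$, $n>p$ and $n\ne2p$, then there is a saturated partition of $n$.
\end{proposition}

\begin{proof}
For $r\ge1$ and $1\le e\le qr$ let $\nu_{r,e}=\nu\bigl(q\binom r2+e\bigr)$. This
partition is good by Lemma~\ref{lem:ladder}. It has $r$ columns, of lengths
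$q(r-j)+d_j$, where $d_1\le\cdots\le d_r\le d_1+1$ and $\sum d_j=e$. Let
$(r+z,\nu_{r,e})$ be obtained by adding a new first row of length $r+z$, where
$0\le z\le p-1$. For $j\le r$, its node $(1,j)$ has
\begin{equation}\label{eq:eta}
\eta=2(r+z-j)+q(r-j)+d_j+2\equiv 2z+2+d_j \pmod p.
\end{equation}
Put $c_r=q\binom r2+p-1$. The intervals $[c_r+r,\,c_r+(q+1)r]$, for $r\ge1$,
partition the integers $p,p+1,\ldots$. Choose $r$ so that $n$ is in the $r$th
interval. There are three cases.
\begin{itemize}
\item[(1)] If $n-c_r\ge2r$, take $e=n-c_r-r$ and $\mu=(r+p-1,\nu_{r,e})$. Then
$1\le d_j\le q$ for all $j$, so $\mu$ is good by \eqref{eq:eta}. It is saturated
because $\mu_1-\mu_2=p-1$.

\item[(2)] If $n-c_r\le2r-2$, take $e=n-c_r-r+1$ and $\mu=(r+p-2,\nu_{r,e})$.
Then $d_j\in\{0,1\}$ and $d_1=0$. By \eqref{eq:eta}, $\mu$ is good and $\mu+(1)$
is not. For $l\ge2$ the first two parts of $\mu+(l)$ differ by at least $p$.

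\item[(3)] If $n-c_r=2r-1$ then $r\ge3$, since $r=1,2$ give $n=p,2p$. Take
$e=q(r-2)$, so that $r-1\le e\le q(r-1)$, and set
\[ \rho=\bigl(r-1+\tfrac{p-1}2,\ \nu_{r-1,e}\bigr),\qquad
   \mu=(\rho_1+p-1,\rho). \]
Modulo $p$, the values of $\eta$ in the first row of $\rho$ are the $1+d_j$ and
$2,4,\ldots,p-1$. None is $0$ or $1$. The nodes immediately above these in $\mu$
have values greater by $2p-1$. So $\mu$ is good, and $\mu_1-\mu_2=p-1$.
\end{itemize}
In each case $|\mu|=n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:summands}}

Let $H_\Z$ be the integral form of $H^{(2^m;k)}$ and let $H_\Q=H_\Z\otimes\Q$.
For $\lambda\in\Par(m,k)$, let $X_\lambda$ be the multiset of contents $j-i$ of
the nodes $(i,j)$ of $\lambda^\ev$ with $j$ odd. Let $Y_\lambda$ be the multiset
of contents of the nodes of $\lambda/\lambda^\ev$.

\begin{proposition}\label{prop:End}
Let $f$ and $g$ be symmetric polynomials over $\Z$ in $m$ and $k$ variables.
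There is an endomorphism $\phi_{f,g}$ of $H_\Z$ that acts on the
$\chi^\lambda$-component of $H_\Q$ as the scalar $f(X_\lambda)g(Y_\lambda)$.
These endomorphisms span the endomorphism algebra of $H^{(2^m;k)}$ over $F$.
\end{proposition}

For $k=0$ this is essentially contained in the work of Matsumoto \cite{Mat} and
Aker and Can \cite{AC}. Step~3 below adapts Murphy's triangularity argument
\cite{Mur} for the centre of $\Z S_n$.

\begin{proof}
Let $\omega_0$ be the matching with edges $\{1,2\},\ldots,\{2m-1,2m\}$, and let
$v_0$ generate its line. Let $K$ be its stabilizer, acting on $v_0$ by the
character $\varepsilon$. Call $v$ \emph{semi-invariant} if $vw=\varepsilon(w)v$
for all $w\in K$. Over $\Z$ or $F$, evaluation at $v_0$ identifies endomorphisms
with semi-invariant vectors.

Call the edges and single points of $\omega_0$ \emph{cells}, and number them
$1,\ldots,m+k$ in their natural order. Let $L_j=\sum_{i<j}(i\ j)$ be the
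Jucys--Murphy elements, and let $x_i=L_j$, where $j$ is the least point of cell
$i$. Put
\[ v_{f,g}=v_0\,f(x_1,\ldots,x_m)\,g(x_{m+1},\ldots,x_{m+k}). \]

\subsubsection*{Step 1: eigenvalues}
If $\{j,j'\}$ is an edge of $\omega_0$ before $\{2i-1,2i\}$, then
$v_0(j\ \,2i)=v_0(j'\ \,2i-1)$. Hence $v_0L_{2i}=v_0(L_{2i-1}+1)$ for $i\le m$.
Write $v_0=\sum v_\lambda$ according to the irreducible components of $H_\Q$,
and expand $v_\lambda$ in Young's seminormal basis. On the basis vector of a
standard tableau, $L_j$ acts as the content of the node containing $j$. So in
every tableau that occurs, $2i$ is immediately to the right of $2i-1$ for all
$i\le m$. Thus $1,\ldots,2m$ fill a shape with even parts, and the odd entries
fill its odd columns. Since $S_k$ acts on $v_\lambda$ by the sign, Pieri's rule
shows that this shape is $\lambda^\ev$. Therefore
\[ v_{f,g}=\sum_\lambda f(X_\lambda)g(Y_\lambda)v_\lambda. \]
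This vector is semi-invariant and lies in $H_\Z$, so it defines $\phi_{f,g}$.

\subsubsection*{Step 2: types}
For a matching $\omega$, the components of the graph $\omega_0\cup\omega$ are
alternating paths and cycles; a common edge counts as a cycle. Suppose that a
path joins two single points of $\omega_0$. Reversing it gives an element of $K$
with $\varepsilon=-1$ that acts trivially on the line of $\omega$. So every
semi-invariant vector, over $\Z$ or $F$, has coefficient $0$ on this line.

If there is no such path, call $\omega$ \emph{admissible}. There are then
exactly $k$ paths, possibly of length zero, each containing one single point of
$\omega_0$. The \emph{degree} of a component is its number of cells minus one.
The \emph{type} of $\omega$ is the pair $(\rho,\tau)$ of partitions listing the
non-zero degrees of its cycles and of its paths. Admissible matchings of the
same type form one $K$-orbit. So a semi-invariant vector is determined by its
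coefficients at one matching of each type.

\subsubsection*{Step 3: triangularity}
Partially order the types by comparing the triples
$\bigl(|\rho|+|\tau|,\,-|\tau|,\,\ell(\rho)\bigr)$ lexicographically, where
$\ell(\rho)$ is the number of parts. Fix a type $(\rho,\tau)$, and let $f$ and
$g$ be the monomial symmetric polynomials labelled by $\rho$ and $\tau$. We
claim that the coefficient in $v_{f,g}$ of an admissible $\omega$ of type
$(\rho',\tau')$ is $\pm1$ if the types are equal, and is otherwise $0$ unless
$(\rho',\tau')<(\rho,\tau)$. By Step~2, the claim implies that these vectors
form a basis of the semi-invariants over $F$.

Expand a monomial $\prod x_i^{d_i}$ of $fg$ as a sum of products of
$d=|\rho|+|\tau|$ transpositions. Each product defines a graph on the cells, in
which $d_i$ edges join cell $i$ to earlier cells. Suppose that the product sends
$\omega_0$ to $\omega$. Then each component of this graph is a union of
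components of $\omega_0\cup\omega$, and so $|\rho'|+|\tau'|\le d$.

Assume that equality holds. The graph is then a forest with the same components
as $\omega_0\cup\omega$, and a component $C$ has degree $\sum_{i\in C}d_i$. Each
single point of $\omega_0$ lies on its own path, so $|\tau'|\ge|\tau|$. If
equality holds here too, then $\tau'=\tau$, and the parts of $\rho'$ are
obtained by merging parts of $\rho$. So either $\ell(\rho')<\ell(\rho)$ or the
types are equal.

If the types are equal, each component $C$ of degree $r>0$ has just one cell $i$
with $d_i>0$. This must be the last cell of $C$, and $d_i=r$. Thus $\omega$
determines the monomial, which occurs in $fg$ with coefficient $1$. The
transpositions belonging to $C$ have product $(z\ y_1)\cdots(z\ y_r)$, where $z$
is the least point of cell $i$ and there is one $y_j$ in each other cell of $C$.
Using primes for partners in $\omega_0$, this product creates the edges
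\[ \{z,y_r'\},\ \{y_r,y_{r-1}'\},\ \ldots,\ \{y_2,y_1'\},\ \{y_1,z'\}, \]
the last being omitted if $z$ is single. Walking along $C$ from $z$ shows that
exactly one choice of $y_1,\ldots,y_r$ gives $\omega$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summands}]
The direct sum decomposition is immediate from the definitions. Let
$U=U^{m,k}_{\beta,\gamma}$ be non-zero. The vectors $c(\lambda)$ and
$c(\lambda^\ev)$ are constant for $\lambda\in\Par_{\beta,\gamma}(m,k)$. Hence so
is the reduction modulo $p$ of the multiset $Y_\lambda$. If $n_r$ elements of
$X_\lambda$ have residue $r$, then $c(\lambda^\ev)_r=n_r+n_{r-1}$. As $p$ is
odd, these cyclic equations determine the $n_r$. So the reduction of $X_\lambda$
is also constant.

The same block projections define a summand of $H_\Z\otimes\Z_p$ lifting $U$.
Each $\phi_{f,g}$ preserves it, and we have just shown that its eigenvalues
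there are all congruent modulo $p$. So $\phi_{f,g}$ acts on $U$ as a scalar plus
a nilpotent map. The $\phi_{f,g}$ commute, and by Proposition~\ref{prop:End}
their restrictions span the endomorphism algebra of $U$. This algebra is
therefore local. Finally, the endomorphism algebra of $H^{(2^m;k)}$ is
commutative, so no two of the summands are isomorphic.
\end{proof}

\section{Proof of Theorems~\ref{thm:vertex} and~\ref{thm:occur}}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $Z$ be the set of pairs $(m',k')$ such that $U^{m',k'}_{\beta,\gamma}\ne0$.
All these pairs are congruent modulo $p$, because $2m'\equiv|\beta|$ and
$2m'+k'\equiv|\gamma|$. Let $(m_0,k_0)$ be minimal in $Z$ under the
coordinatewise order. By Lemma~\ref{lem:Brauer}(ii) and (B2),
$U^{m_0,k_0}_{\beta,\gamma}$ is projective. By Lemma~\ref{lem:Brauer}(ii) and
(iii), for all $t,s\in\N_0$ the module $U^{m_0+tp,k_0+sp}_{\beta,\gamma}$ has an
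indecomposable summand with vertex $Q_{t,s}$. So it is non-zero and, by
Theorem~\ref{thm:summands}, itself has this vertex.

The group $Q_{t,s}$ moves $(2t+s)p$ points, and the $p$-cycles in it together
move $sp$ points. Distinct pairs $(t,s)$ therefore give non-conjugate groups. A
common upper bound of two minimal elements of $Z$ would give an indecomposable
module with two non-conjugate vertices. Hence $(m_0,k_0)$ is unique, and
\[ Z=\{(m_0+tp,\,k_0+sp):t,s\in\N_0\}. \]

Write $(m,k)=(m_0+tp,k_0+sp)$. It remains to identify $t$ and $s$. By
\eqref{eq:cores}, the partitions with the $p$-core and odd sequence of $\lambda$
are exactly those in $\bigcup_{m'}\Par_{\beta,\gamma}(m',k)$.
Proposition~\ref{prop:star}(i) gives
$\lambda^\star\in\Par_{\beta,\gamma}(m_0,k)$, and so
$|\lambda|-|\lambda^\star|=2tp$.

In the same way $\Par_{\beta,\gamma}(m_0,k_0)$ contains a unique balanced
partition $\mu$, which is maximal in this set. By \eqref{eq:cores},
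$\theta(\lambda)=\theta(\mu)+(s,\ldots,s)$. If $\min\theta(\mu)>0$ then, by
Proposition~\ref{prop:star}(ii), we may delete $p$ parts equal to $1$ from
$\mu$. This gives an element of $\Par_{\beta,\gamma}(m_0,k_0-p)$, contrary to
minimality. Hence $s=\min\theta(\lambda)$.

The character of $P^\kappa$ contains $\chi^\kappa$, and all its constituents are
labelled by partitions dominated by $\kappa$ \cite[Corollary~12.2]{Jam}. So
$\mu$ is $p$-regular and $U^{m_0,k_0}_{\beta,\gamma}\cong P^\mu$. Conversely, if
$\lambda$ is balanced and $p$-regular then $t=0$, and $s=0$ by
Proposition~\ref{prop:star}(ii). Thus $\lambda=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occur}]
The previous proof shows that $U^{m,k}_{\beta,\gamma}$ has vertex $Q_{t,s}$ if
and only if $tp\le m$, $sp\le k$ and $U^{m-tp,k-sp}_{\beta,\gamma}$ is non-zero
and projective. By Theorem~\ref{thm:vertex}, this happens for some
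$(\beta,\gamma)$ exactly when $\Par(m-tp,k-sp)$ contains a balanced $p$-regular
partition. Now apply Proposition~\ref{prop:threshold}.
\end{proof}

\section{Proof of Theorem~\ref{thm:a}}

A balanced partition $2\mu$ has odd sequence zero, so the case $k=0$ of the
proof of Theorem~\ref{thm:vertex} shows that it is $p$-regular and that
\begin{equation}\label{eq:good}
\text{$P^{2\mu}$ is a summand of $H^{(2^{|\mu|})}$}\iff\text{$\mu$ is good.}
\end{equation}
We use both directions to lift projective summands. Part (i) below is known: it
follows from a theorem of Brion \cite{Bri}.

\begin{proposition}\label{prop:lift}
Let $2\le a<p$, let $\mu$ be a partition of $n$ and let
$\lambda=2\mu+\bigl((a-2)n\bigr)$.
\begin{itemize}
\item[(i)] The ordinary character of $H^{(a^n)}$ contains $\chi^\lambda$.
\item[(ii)] If $\mu$ is saturated then $P^\lambda$ is a summand of $H^{(a^n)}$.
\end{itemize}
\end{proposition}

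\begin{proof}
We work over $\Z$. Identify a tabloid with $an$ entries with the word whose
$i$th letter is the row containing $i$. Cut this word $w$ into $n$ segments of
length $a$, and let $K=S_a\wr S_n$ be the group preserving this division. For
each multiset $\alpha$ of $a$ letters take an indeterminate $z_\alpha$. Let
$\pi(w)$ be the product of the $z_\alpha$ over the segments of $w$, and extend
$\pi$ linearly.

Two words have the same image under $\pi$ if and only if they are in the same
$K$-orbit. Let $\alpha!$ be the product of the factorials of the multiplicities
in $\alpha$. If $\pi(w)=\prod z_\alpha^{c_\alpha}$ then the stabilizer of $w$ in
$K$ has order $\prod c_\alpha!\,(\alpha!)^{c_\alpha}$. Let $B_a$ be the bilinear
form on polynomials for which distinct monomials are orthogonal and each
monomial pairs with itself to give this number. Then
\begin{equation}\label{eq:form}
\langle uK^+,v\rangle=B_a\bigl(\pi(u),\pi(v)\bigr).
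\end{equation}

Let $u,v\in S^{2\mu}$. Using segments of length $2$, set $f=\pi(u)$ and
$g=\pi(v)$. We modify the words in $u$ and $v$ in two ways.
\begin{itemize}
\item[(a)] Append $2l$ letters $1$. This gives elements of $S^{2\mu+(2l)}$ with
images $z_{11}^lf$ and $z_{11}^lg$.
\item[(b)] Insert $a-2$ letters $1$ at the end of each segment. This gives
elements of $S^\lambda$ with images $\iota f$ and $\iota g$, where $\iota$ is
the injective ring homomorphism sending $z_{ij}$ to $z_{1\ldots1ij}$.
\end{itemize}
Both operations do respect Specht modules. They send a polytabloid to a
polytabloid, with the new entries at the end of the first row.

Since $\chi^{2\mu}$ is a constituent of $H^{(2^n)}$, we can choose $u$ with
$f\ne0$. Then $B_a(\iota f,\iota f)>0$, so $K^+$ does not annihilate $S^\lambda$
over $\Q$. This proves (i).

Now let $\mu$ be saturated. By \eqref{eq:good}, \eqref{eq:form} and
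Lemma~\ref{lem:proj}, we can choose $u,v$ so that $p\nmid B_2(f,g)$. Write
$B_2(f,g)=\sum_i\xi_i$, where $\xi_i$ is the contribution from the monomials of
degree $i$ in $z_{11}$. Then $i!$ divides $\xi_i$, so $p\mid\xi_i$ for $i\ge p$.
For $l\ge1$ the partition $\mu+(l)$ is not good. The same three results, applied
to (a), give
\[ 0\equiv B_2(z_{11}^lf,z_{11}^lg)
   \equiv2^l\sum_{i=0}^{p-1}(i+1)(i+2)\cdots(i+l)\,\xi_i \pmod p. \]
For $1\le l\le p-1$ the coefficient of $\xi_i$ is non-zero modulo $p$ exactly
when $i\le p-1-l$. Taking $l=p-1,p-2,\ldots,1$ in turn shows that $p$ divides
$\xi_0,\ldots,\xi_{p-2}$. So $\xi_{p-1}$ is the only $\xi_i$ not divisible by
$p$.

A monomial of $f$ with degree $i$ in $z_{11}$ has total degree $2\mu_1-2i$ in
the $z_{1j}$ with $j>1$. It has total degree $n-2\mu_1+i$ in the remaining
variables. Hence
\[ B_a(\iota f,\iota g)=\sum_i\Bigl(\frac{a!}2\Bigr)^{i}
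   \bigl((a-1)!\bigr)^{2\mu_1-2i}\bigl((a-2)!\bigr)^{n-2\mu_1+i}\,\xi_i. \]
Since $a<p$, exactly one term is non-zero modulo $p$. Now \eqref{eq:form} and
Lemma~\ref{lem:proj}, applied to (b), give (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
By Lemma~\ref{lem:Brauer}(i), (iii) and (B2), a non-zero projective summand of
$H^{(a^{n-tp})}$ gives a summand of $H^{(a^n)}$ with vertex $P_t$. So it is
enough to show that $H^{(a^n)}$ has a non-zero projective summand for every
$n\ge0$.

If $a=2$ this follows from Lemma~\ref{lem:ladder} and \eqref{eq:good}. Let
$a\ge3$, so that $p\ge5$. If $n<p$ then $S_a\wr S_n$ is a $p'$-group and
$H^{(a^n)}$ is projective. If $n>p$ and $n\ne2p$, apply
Propositions~\ref{prop:saturated} and~\ref{prop:lift}(ii).

For $n=p$ take $\mu=(p-1,1)$, and for $n=2p$ take $\mu=(p-2,2,2,1^{p-2})$. The
first column hook lengths of $\lambda=2\mu+\bigl((a-2)n\bigr)$ are,
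respectively,
\[ ap-1,\ 2\qquad\text{and}\qquad (2a-1)p-4,\ p+3,\ p+2,\ p-1,\ \ldots,\ 3,\ 2.\]
None is divisible by $p$. So the abacus with these bead positions has no bead on
runner $0$, and the $p$-core $\gamma$ of $\lambda$ has as many parts as
$\lambda$. In both cases this number exceeds $n-p$. By Young's rule, each
constituent of the character of $H^{(a^{n-tp})}$ is labelled by a partition with
at most $n-tp$ parts. Hence $H^{(a^{n-tp})}b_\gamma=0$ for $t\ge1$. By
Lemma~\ref{lem:Brauer}(i) and (B2), $H^{(a^n)}b_\gamma$ is projective. It is
non-zero by Proposition~\ref{prop:lift}(i).
\end{proof}

\section{Examples: $H^{(2^3;1)}$ in characteristic $3$ and $H^{(a^6)}$ in
characteristic $5$}

Let $p=3$. The seven partitions in $\Par(3,1)$ fall into three classes, giving
the following summands of $H^{(2^3;1)}$.
\[
\begin{array}{cclcc}
\beta&\gamma&\Par_{\beta,\gamma}(3,1)&\lambda^\star&\text{dimension}\\ \hline
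\varnothing&(1)&(7),\ (2,2,2,1)&(1)&15\\
(4,2)&(1)&(5,2),\ (4,3),\ (4,2,1)&(5,2)&63\\
\varnothing&(3,1)&(6,1),\ (3,2,2)&(6,1)&27
\end{array}
\]
By Theorem~\ref{thm:vertex} the first has vertex $Q_{1,0}$, and the others are
$P^{(5,2)}$ and $P^{(6,1)}$. The first two lie in the same block, which cannot
happen when $k=0$. For this prime the values $h(0),\ldots,h(6)$ are
$0,0,0,1,3,6,9$. Thus, for instance, $H^{(2^m;6)}$ has a projective summand if
and only if $m\ge9$.

Now let $p=5$ and $n=6$. Case (1) of Proposition~\ref{prop:saturated} gives the
saturated partition $(5,1)$. So $P^{(10,2)}$, $P^{(16,2)}$ and $P^{(22,2)}$ are
summands of $H^{(2^6)}$, $H^{(3^6)}$ and $H^{(4^6)}$, respectively. Each of
these Foulkes modules also has a summand with vertex $P_1$.

\end{document}
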